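# On the equisingularity of isolated singularities of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**
We attach to every isolated singularity of dimension $d\ge2$ a rational number, defined by a local top power of the first Chern class of its Nash bundle. It is upper semicontinuous. Along the singular section of a family it is constant exactly when the relative Nash transformation has fibre dimension at most $d-1$. This extends Hennings' criterion for normal surfaces to all dimensions, with no Gorenstein, Cohen–Macaulay or smoothability hypothesis.

## 0 Introduction

Let $X\subseteq B\times D$ be a family of isolated singularities of dimension $d\ge2$, where $B\subseteq\mathbb C^N$ is a small ball and $D$ is a disc with coordinate $t$. Suppose that $X$ contains $C=\{0\}\times D$, and write $X^{(i)}$ for its intersection with $d-i$ general hyperplanes through $C$. We are concerned with the following conditions:[1]

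(0) The critical set of $X\to D$ is contained in $C$.
(1) The relative Nash transformation of $X$ has fibre dimension $\le d-1$.
(2) The relative Nash transformation of $X^{(i)}$ has fibre dimension $\le i-1$, for $1\le i<d$.
(3) The fibres have constant multiplicity along $C$.

For flat families of normal surfaces satisfying (0), A. Hennings [H, Satz 1] showed that (1)–(3) together are equivalent to the constancy of three numbers. These are the multiplicity, the Milnor number $\mu^{(2)}$ of a general hyperplane section, and the self-intersection $\hat K^2$ of the determinant of the Nash bundle. In higher dimension, criteria by invariants of the fibres are classical for hypersurfaces and complete intersections [T], [GK]. For arbitrary singularities, A. Rangachev [R] detects excess fibre dimension by a restricted local volume, which is defined using the total space of a deformation.[2]

We define invariants $e_0,\dots,e_d$ of a single germ. Here $e_0$ is the multiplicity, and $e_2=-\hat K^2$ for surfaces. For normal fibres of any dimension we prove that **$e_d$ is constant if and only if (0) and (1) hold** (Theorem 1). It follows that **$e_0+\dots+e_d$ is constant if and only if (0)–(3) hold** (Theorem 2). If (0) is assumed, normality is not needed. For surfaces this also sharpens [H]: $\hat K^2$ alone characterizes (0) and (1), and $\mu^{(2)}$ is superfluous. We do not characterize the weaker condition of Whitney regularity.

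The difficulty for $d\ge3$ is that the canonical class need not be numerically equivalent to an exceptional cycle. The generalized multiplicity used in [H] still exists, but it can jump in an equisingular family (Appendix 2). We use instead Mumford's intersection number on a general surface section of a log canonical model. Its semicontinuity follows from the Hodge index theorem, in the spirit of [KSB] and [K2, Ch. 5]. For its constancy we adapt to the local situation the Hodge theory of roots of pluricanonical forms, due to Viehweg–Zuo [VZ] and Popa–Schnell [PS]. S. G. Park [P] has applied that method to projective Whitney equisingular families.

---

[1] For the general theory of such conditions see J.-P. Henry and M. Merle [HM].
[2] The local volume is due to M. Fulger [Fu]. The related $\varepsilon$-multiplicity was brought into equisingularity theory by Kleiman, Ulrich and Validashti; see [R].

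## 1 Top power of the first Chern class of the Nash bundle

Let $(V,0)\subseteq(\mathbb C^N,0)$, $N>d\ge 2$, be reduced, of pure dimension $d$, and smooth outside $0$. It may be reducible, non-normal or smooth. Choose a projective resolution $\pi:\tilde V\to V$, isomorphic over $V-\{0\}$, which factors through the Nash transformation and the blow-up of $0$. We require $E=\pi^{-1}(0)_{\rm red}$ to have simple normal crossings. A *cycle* is a rational combination of components of $E$. A product of $d$ rational divisor classes has a degree as soon as one factor is a cycle.

Let $T$ be the Nash bundle, $\hat K=\Lambda^dT^*$, and $\mathfrak m\mathcal O_{\tilde V}=\mathcal O(-M)$. Both $\hat K$ and $-M$ are globally generated. Put
$$e_i(V)=M\cdot(-M)^{d-1-i}\cdot\hat K^i,\qquad 0\le i<d .$$
Then $e_0$ is the multiplicity.

It remains to give a meaning to $\hat K^d$. Two $\mathbb Q$-line bundles $L,L'$ extending the canonical bundle of $V-\{0\}$ differ by a cycle. So the difference of their $d$-th powers makes sense:
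$$\langle L,L'\rangle:=(L-L')\cdot\sum_{i=0}^{d-1}L^iL'^{\,d-1-i}.$$
It therefore suffices to define the $d$-th power of one distinguished extension.

Let $A_1,\dots,A_{d-2}$ be semiample. General members of their multiples cut out a smooth surface, whose exceptional curves have negative definite intersection matrix [M]. For cycles $Z$ and any $L$ this gives:

(1.1) $Z^2A_1\cdots A_{d-2}\le0$, and the concave function $Z\mapsto(2L+Z)ZA_1\cdots A_{d-2}$ attains a maximum.

For semiample $P$ we can thus define
$$\rho(P)=\max_Z\,(2P+Z)\cdot Z\cdot P^{d-2}\in\mathbb Q_{\ge0}.$$
For similar extensions of Mumford's pairing see [E], [L]. We need two properties.

(1.2) *If $f:\tilde V'\to\tilde V$ is a map of resolutions over a finite cover $V'\to V$ of degree $q$, then $\rho(f^*P)=q\rho(P)$.*

Indeed, write a cycle on $\tilde V'$ as $f^*Z+Z'$ with $f_*Z'=0$. By the projection formula, $Z'$ contributes only $Z'^2(f^*P)^{d-2}\le0$.

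(1.3) *Let $S$ be cut out by $d-2$ general members of a free linear system in $|mP|$. Then $m^{d-2}\rho(P)=-(P|_S)^2$.*

Here $(P|_S)^2=z^2$ is Mumford's number, where $z$ is the unique exceptional cycle on $S$ numerically equivalent to $P|_S$. The maximum over all exceptional cycles of $S$ is $-z^2$ and is attained at $-z$. So we must see that $z$ is the restriction of a cycle on $\tilde V$. For each component $E_i$ of $E$, the incidence variety $\{(y,S):y\in E_i\cap S\}$ is irreducible. Hence monodromy permutes the components of $E_i\cap S$ transitively, and by uniqueness they have the same coefficient in $z$.

We use the following theorem [F, Th. 1.8]. Over a germ, a klt pair with a projective bimeromorphic morphism has a finitely generated relative log canonical algebra and a log canonical model. The theorem also applies to a simple normal crossing boundary $\operatorname{div}(f)_{\rm red}$, because we may subtract $\varepsilon\operatorname{div}(f)$. For a general linear form $s$, it shows that the sheaves
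$$\mathcal R_m=\pi_*\mathcal O\big(m(K_{\tilde V}+E-M)\big)=s^m\,\pi_*\mathcal O\big(m(K_{\tilde V}+\operatorname{div}(s)_{\rm red})\big)$$
form a finitely generated algebra. Neither expression changes on passing to a higher log resolution. On a high enough resolution we have $\mathcal R_m\mathcal O_{\tilde V}=\mathcal O(mP)$ for all sufficiently divisible $m$. This *moving part* $P$ is a semiample extension of the canonical bundle.

Definition: With this $P$,
$$e_d(V)=-\hat K^d:=\rho(P)-\langle\hat K,P\rangle .$$

By (1.2), this rational number depends only on the analytic type of $(V,0)$.

Remark: Suppose that $\hat K$ is numerically equivalent to a cycle $z$. Then $P$ is equivalent to a cycle $z'$, the maximum is attained at $-z'$, and $e_d=-z^d$. Thus for $d=2$ we recover the number of [H], and for a complete intersection the multiplicity of the Jacobian ideal.

## 2 Semicontinuity and the fibre dimension of the Nash transformation

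Let $X\subseteq B\times D$ be reduced, of pure dimension $d+1$, and contain $C$. Let $\Sigma$ be the union of $C$ and the critical set of $t$, which includes the singular set of $X$. The fibres $X_t$ are taken reduced. We assume:

*$\Sigma$ is finite over $D$, and the fibres are normal at the points of $\Sigma-C$.*

This covers all flat families of normal isolated singularities, and all families with $\Sigma=C$. Representatives are shrunk around the origin as needed.

**Theorem 1:** For small $t$ we have $e_d(X_t,0)\le e_d(X_0,0)$, and the following are equivalent:

a) $\Sigma=C$, and the relative Nash transformation $\hat X\to X$ has fibre dimension $\le d-1$.
b) $e_d(X_t,0)$ is constant.

Proof: Take a projective resolution $\tilde X\to X$, isomorphic outside $\Sigma$, which dominates $\hat X$ and the blow-ups of $C$ and $\Sigma$. Arrange that the strict transform $\tilde X_0$ is smooth and that the preimage of $\Sigma\cup X_0$ has simple normal crossings. For a general linear form $s$, the divisor $\Delta=\operatorname{div}(st)_{\rm red}$ has simple normal crossings, and $s\ne0$ on $\Sigma-C$.

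Let $Y\to X$ be the log canonical model of $(\tilde X,\Delta)$. The pair $(Y,\operatorname{div}(st)_{\rm red})$ is log canonical (lc), and $\Lambda=K_Y+\operatorname{div}(st)_{\rm red}$ is ample over $X$. Blowing up further over $\Sigma$, we make $\tilde X\to Y$ a morphism.

Let $P$ be the pull-back of $\Lambda$, and let $L$ be the dual determinant of the relative Nash bundle. Both extend the relative canonical bundle of $X-\Sigma$; for $P$ we use the map $\alpha\mapsto\alpha\wedge dt/(st)$. So $L-P$ is a divisor supported over $\Sigma$.

On every $\tilde X_t$, including $\tilde X_0$, the bundle $L$ restricts to $\hat K$. We claim that, over the point $(0,t)$, the bundle $P$ restricts to the moving part of Section 1.

For small $t\neq0$ this is clear. The divisor $K_{\tilde X}+\Delta-P$ is effective and exceptional over $Y$, and it remains so on the fibre. For the same reason, over a point of $\Sigma-C$ the restriction is the moving part of $K_{\tilde X_t}$.

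For $t=0$, apply adjunction to the normalization $Y_0^\nu$ of the strict transform of $X_0$. It gives an lc pair whose log canonical divisor is $\Lambda|_{Y_0^\nu}$. Every exceptional divisor of $Y_0^\nu\to X_0$ maps into a second boundary component of $Y$, namely a component of $\operatorname{div}(s)$. By the classification of lc surface pairs [KM, Th. 4.15], its coefficient in the different is $1$. The different is therefore $\operatorname{div}(s)_{\rm red}$. Hence $K_{\tilde X_0}+\operatorname{div}(s)_{\rm red}-P|_{\tilde X_0}$ is effective and exceptional over $Y_0^\nu$, which proves the claim.

Write $\operatorname{div}(t)=\tilde X_0+G$. The components $G_j$ of $G$ lie over the origin. If $Z$ is supported over $\Sigma$ and $\gamma$ is a product of $d-1$ divisor classes, conservation of number gives
$$Z\gamma\tilde X_t=Z\gamma\tilde X_0+Z\gamma G\qquad(t\ne0).\tag{2.1}$$
Let $\rho_t$ be the sum of the numbers $\rho_x(P|_{\tilde X_t})$ over the points $x\in\Sigma\cap X_t$. For $x\notin C$ put $e'(x)=\rho_x(P)-\langle\hat K,P\rangle_x$. Applying (2.1) to $Z=L-P$ we obtain
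$$e_d(X_0,0)-e_d(X_t,0)=L^dG+\sum_{x\notin C}e'(x)+\delta,\qquad\delta:=\rho_0-\rho_t-P^dG.\tag{2.2}$$

The bundle $L$ is the pull-back of the Plücker bundle. So $L^dG\ge0$, with equality exactly when the fibre of $\hat X$ over the origin has dimension $\le d-1$. By the lemma below, $\delta\ge0$ and $e'(x)>0$. This proves semicontinuity and b) $\Rightarrow$ a). In Section 3 we show that a) implies $\delta=0$, which gives b). ∎

**Lemma:** We have $\delta\ge0$, and $e'(x)>0$ for $x\in\Sigma-C$.

Proof: (1) Choose a cycle on $\tilde X_t$ which realizes $\rho_t$. By concavity we may average it under the monodromy around $t=0$. It is then the restriction of a divisor on $\tilde X$ supported over $\Sigma$.

Let $A$ be ample over $X$ and put $A_\varepsilon=P+\varepsilon A$ for rational $\varepsilon>0$. The matrix $(G_iG_jA_\varepsilon^{d-1})$ is negative definite, as one sees by cutting down to a surface. Adding a combination of the $G_j$ to our divisor, we obtain $Z$ with $(P+Z)A_\varepsilon^{d-1}G_j=0$ for all $j$. The Hodge index theorem on $G_j$ gives $(P+Z)^2A_\varepsilon^{d-2}G_j\le0$. By (2.1),
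$$(2P+Z)ZA_\varepsilon^{d-2}\tilde X_t\ \le\ (2P+Z)ZA_\varepsilon^{d-2}\tilde X_0-P^2A_\varepsilon^{d-2}G .$$
The left side tends to $\rho_t$ as $\varepsilon\to0$. Expand $A_\varepsilon^{d-2}$ and apply (1.1) to each term. This bounds the first term on the right by $\rho_0+O(\varepsilon)$, although $Z$ depends on $\varepsilon$. Hence $\delta\ge0$.

(2) Over $x$, the bundle $\hat K$ is generated by holomorphic $d$-forms, so $R=P-\hat K$ is effective. All terms of
$$e'(x)=\rho_x(P)+\sum_i RP^i\hat K^{d-1-i}$$
are therefore nonnegative. Suppose that they vanish. From $\rho_x(P)=0$ we get $ZP^{d-1}=0$ for every cycle $Z$.

Put $\Theta=\sum_i P^i\hat K^{d-2-i}$, so that $R\Theta=P^{d-1}-\hat K^{d-1}$. Then $R^2\Theta=0$. The form $Z^2\Theta$ is semidefinite by (1.1), so $ZR\Theta=0$ for all $Z$. Thus $Z\hat K^{d-1}=0$ for all $Z$. This means that the normalized Nash transformation $V'\to(X_t,x)$ has no exceptional divisor.

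Near any point of $V'$, some linear projection to $\mathbb C^d$ is injective on the Nash bundle, and hence étale in codimension one. A morphism from a normal variety to a smooth variety which is étale in codimension one is étale, by purity of the ramification locus [St]. This applies because isolated singularities are algebraizable [A]. So $V'$ is smooth and finite over $X_t$. By normality $X_t$ is smooth at $x$, a contradiction. ∎

## 3 The log canonical model of a family without polar curve

We assume a) and prove that $P^dG=0$ and $\rho_0=\rho_t$. Use coordinates $(s,x_2,\dots,x_N,t)$ and dual coordinates $(\xi_1,\dots,\xi_N,\tau)$.

**(1) An integral equation.** The relative conormal space has dimension $N$. Its fibre over the origin has dimension at most $(d-1)+(N-d-1)=N-2$. So the general hyperplane $s=0$ is not a limit of hyperplanes tangent to the fibres. This means $|\xi_1|\le c\,|(\xi_2,\dots,\xi_N)|$ for conormal vectors $\xi$ of the fibres.

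Over $X-C$, each such $\xi$ extends uniquely to a conormal vector $(\xi,\tau)$ of $X$. Thus $\tau$ is a meromorphic section of $\mathcal O(1)$ on the normalized relative conormal space. It is holomorphic away from the fibre over the origin, because Whitney's condition (a) holds along $C-\{0\}$. That fibre has codimension at least two, so $|\tau|\le c|\xi|$. This is Teissier's specialization argument, as in [H, A.1.4]. The graded Nakayama lemma now gives:

(∗) *The map $(s,t)$ is a submersion on the manifold $X-C$. Some homogeneous polynomial $Q\in\mathcal O_{B\times D}[\xi_2,\dots,\xi_N,\tau]$, monic in $\tau$, vanishes on the conormal bundle of $X-C$.*

Property (∗) survives a base change $s=\sigma^q$, $t=\theta^{q'}$. Indeed, $\xi_2,\dots,\xi_N$ are unchanged and $\tau$ is multiplied by $q'\theta^{q'-1}$.

**(2) $Y$ has no divisor over the origin.** Suppose that $G'$ is one. Since $\Lambda$ is ample, for large divisible $m$ there is a section $\omega$ of $m\Lambda+G'$ which has a pole along $G'$ as a section of $m\Lambda$. Then $|st|^{2/q}|\omega|^{2/m}$ is not integrable along $G'$ for large $q$. But it is integrable by A.1.1 a), applied after the base change $s=\sigma^q$, $t=\theta^q$. So $G'$ does not exist, and in particular $P^dG=0$.

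**(3) Reduction to a nodal central fibre.** Let $q$ be divisible by all multiplicities of $\operatorname{div}(s)$ on $Y$. Make the base change $s=\sigma^q$, normalize $Y$, and return to the old notation. The new $\Lambda$ is the pull-back of the old one. By (1.2), it suffices to prove $\rho_0=\rho_t$ in the new situation.

Now $\operatorname{div}(st)$ is reduced and $(Y,\operatorname{div}(st))$ is lc. Outside $\operatorname{div}(s)$, both $Y$ and $Y_0=\operatorname{div}(t)$ are smooth. Hence $(Y,Y_0)$ is purely log terminal, $Y$ is Cohen–Macaulay, and $Y_0$ is normal [KM, 5.22, 5.51]. In particular $(s,t):Y\to\mathbb C^2$ is flat.

Let $Y_{00}$ be the central fibre of this map. By adjunction $(Y_0,Y_{00})$ is lc. So $Y_{00}$ is reduced and has only ordinary double points in codimension one [K1, 2.32].

Let $\Gamma$ be a $(d-2)$-dimensional component of the singular set of $Y_{00}$. It lies over the origin. Near a general point of $\Gamma$, the space $Y$ has an equation
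$$xy=g(s,t,z)=\sum g_{il}(z)s^it^l,\qquad g_{00}=0,\quad g\not\equiv0,$$
where $z$ are coordinates on $\Gamma$. Let $(k,j)$ be the lexicographically smallest pair with $g_{kj}\not\equiv0$.

**(4) We have $j=0$.** Choose a section $\omega$ of some $m\Lambda$ which does not vanish identically on $\Gamma$, but vanishes on all lc centres not containing $\Gamma$. For test functions $\psi$ on $Y$ put
$$\zeta(a,b;\psi)=\int_Y|s|^{2a}|t|^{2b}\,\psi\,|\omega|^{2/m}.$$
On a log resolution of $\operatorname{div}(st)+\operatorname{div}(\omega)$, the integrand is locally
$$\prod|y_i|^{2(\kappa_i+\ell_i)-2}$$
times a smooth form. Here $\kappa_i\ge0$ and $\ell_i=a\operatorname{ord}_i(s)+b\operatorname{ord}_i(t)$. So $\zeta$ is meromorphic on $\mathbb C^2$. Near $(0,0)$ it is a finite sum of terms $h_I(a,b)/\prod_{i\in I}\ell_i$. Here $h_I$ is holomorphic, and $I$ is a set of divisors with $\kappa_i=0$ and nonempty intersection.

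A component of such an intersection maps onto an lc centre on which $\omega\not\equiv0$. Its image therefore contains $\Gamma$. Hence $|I|\le3$, and for $|I|=3$ the component is generically finite over $\Gamma$. It follows that
$$\zeta^{\rm top}(a,b;\psi):=\lim_{\varepsilon\to0}\varepsilon^3\zeta(\varepsilon a,\varepsilon b;\psi)=\sum_{|I|=3}\frac{\nu_I(\psi)}{\prod_{i\in I}\ell_i},$$
where the $\nu_I$ are finite, absolutely continuous measures on $\Gamma$. The convergence is locally uniform off the lines $\ell_i=0$. Taking a contour integral in $a$, we see that
$$\nu(\psi):=\lim_{b\to0}b^2\operatorname{Res}_{a=0}\zeta(a,b;\psi)=\operatorname{Res}_{a=0}\zeta^{\rm top}(a,1;\psi)$$
is an absolutely continuous signed measure on $\Gamma$. By A.1.1 b), its total mass is zero.

We compute its density at a general point of $\Gamma$. There
$$\omega=h\cdot\Big(\frac{dx}x\wedge dz\wedge\frac{ds}s\wedge\frac{dt}t\Big)^m$$
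with $h$ a unit. We may also assume that the coefficients $g_{il}(z)$ at the vertices of the Newton polygon of $g$ do not vanish. Put
$$\gamma(\alpha,\beta)=\min\{i\alpha+l\beta:g_{il}\not\equiv0\}.$$

The mean of $\log|g|$ over the torus $|s|=e^{-\alpha}$, $|t|=e^{-\beta}$ is $-\gamma+O(1)$. The upper bound follows from $|g|\le ce^{-\gamma}$. For the lower bound, subtract $\log|g_{il}s^it^l|$ from the mean, where $(i,l)$ is a vertex. The difference is convex in $(\alpha,\beta)$. It tends to $0$ along every ray in whose direction that vertex dominates, so it is nonnegative.

For smooth compactly supported $\chi$ we have
$$\int_{xy=g}\chi\,|dx/x|^2=c\,\chi(0,0)\log(1/|g|)+O(1),\qquad c>0.$$
Apply this to $\chi=\psi|h|^{2/m}$, where $\psi$ has small support. Bounded errors, and errors $O(|s|+|t|)\log(1/|g|)$, contribute only $O(\varepsilon^{-2})$ to $\zeta(\varepsilon a,\varepsilon b;\psi)$. Hence, for $a,b>0$,
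$$\zeta^{\rm top}(a,b;\psi)=c'\int_\Gamma\psi|h|^{2/m}|dz|^2\cdot\int_0^\infty\!\!\int_0^\infty\gamma(\alpha,\beta)\,e^{-2a\alpha-2b\beta}\,d\alpha\,d\beta,\qquad c'>0.$$

The function $\gamma-k\alpha-j\beta$ vanishes on a sector along the $\alpha$-axis. So the double integral equals
$$\frac{k}{8a^2b}+\frac{j}{8ab^2}$$
plus a function holomorphic at $a=0$. The density of $\nu$ is thus $j$ times a positive function. This holds near almost every point of $\Gamma$, and the total mass is zero. Therefore $j=0$.

After absorbing a unit into $x$, the equation of $Y$ at a general point of $\Gamma$ is $xy=s^k$.

**(5) Passage to surfaces.** Embed $Y$ in $X\times\mathbb P^r$ by a multiple of $\Lambda$. Intersect it with a linear subspace of codimension $d-2$, and call the result $\mathcal S$. For $d=2$ we have $\mathcal S=Y$.

Over the origin, consider the points where $(s,t)$ is not a submersion and $Y$ does not have the form $xy=s^k$. They lie in a countable union of locally analytic sets of dimension $\le d-3$. Almost every subspace avoids them, and is transversal to the smooth part of $Y_{00}$ and to the sets $\Gamma$. We also take it general in the sense of (1.3), for $t=0$ and for a sequence $t\to0$.

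At each point over the origin, either $(s,t)$ is then a submersion on $\mathcal S$, or $\mathcal S$ is $\{xy=s^k\}\times D$. Resolving the $A_{k-1}$-singularities gives a smooth family of surfaces in which $\operatorname{div}(s)$ has relative normal crossings.

All exceptional curves lie in this divisor, and its normalization is smooth over $D$. So each exceptional curve of the special surface deforms, and each exceptional curve of a nearby surface arises uniquely in this way. The intersection matrix and the degrees of $\Lambda$ are constant. Hence Mumford's number is constant, and (1.3) gives $\rho_0=\rho_t$.

Thus $\delta=0$, and the proof of Theorem 1 is complete.

## 4 Invariants for the full equisingularity condition

Let $X$ be as in Section 2, and let $\mathcal O(-M)$ be the pull-back to $\tilde X$ of the ideal of $C$. The numbers
$$v_i(X)=L^i(-M)^{d-i}G\ge0,\qquad0\le i\le d,$$
do not depend on the resolution, and they also make sense for families of curves. By (2.1),
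$$e_i(X_0,0)-e_i(X_t,0)=v_i(X)\qquad(i<d,\ t\ne0).$$
So all the $e_i$ are upper semicontinuous.

Suppose that $\Sigma=C$ and $v_d=0$. A general $s$ vanishes on no limit of tangent spaces, so $ds:T\to\mathcal O_{\tilde X}$ is surjective. The strict transform of $X^{(d-1)}$ is a general member of $|-M|$. Its Nash bundle is the kernel of $ds$, which has the same determinant as $T$. Therefore $v_i(X^{(d-1)})=v_i(X)$ for $i\le d-1$. By descending induction, conditions (1)–(3) are equivalent to $v_d=\dots=v_0=0$ when $\Sigma=C$.

**Theorem 2:** The following are equivalent:

a) Conditions (0)–(3) hold.
b) The number $(e_0+\dots+e_d)(X_t,0)$ is constant.

For a flat family of normal surfaces they are also equivalent to:

c) The multiplicity and $\hat K^2$ of $(X_t,0)$ are constant.

Proof: The equivalence of a) and b) follows from the preceding discussion and Theorem 1. By semicontinuity, b) implies c).

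Assume c). We may suppose that the multiplicity is at least two. Theorem 1 gives (0) and (1). By [H, Satz 1] it remains to show that the curves $X_t\cap\{s=0\}$ have constant Milnor number.

Use the model $Y$ of Section 3. The base change in $s$ does not alter these curves, and it keeps the fibres of $X$ normal. Normalize $\operatorname{div}(s)\subseteq Y$ and discard the components which are proper over $D$. By step (5), the rest is a simultaneous normalization of the curves. So their $\delta$-invariant is constant [BG].

Consider a point of this normalization over $(0,t)$. If it did not map to a double point of $\operatorname{div}(s)$, it would be isolated in its fibre of $Y_t\to X_t$. By Zariski's main theorem the curve would then be smooth, which is excluded. The double curves $x=y=s=0$ lie over $C$ and are étale over $D$. Hence the number $r$ of branches is constant, and so is $\mu^{(2)}=2\delta-r+1$. ∎

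Remark: Neither invariant in c) can be omitted (A.2.2).

## Appendix 1: Roots of pluricanonical forms

Let $X\subseteq W=B\times D$ satisfy (∗). Let $\omega$ be a meromorphic $m$-canonical form on a log resolution of $(X,\operatorname{div}(st))$. Assume that it is a section of $m(K+\operatorname{div}(st)_{\rm red})$ outside the fibre over the origin. Define $\zeta$ as in Section 3.

**A.1.1:** a) $|st|^2|\omega|^{2/m}$ is integrable over a neighbourhood of the origin.

b) Let $\phi=\phi_1(s,x_2,\dots,x_N)\phi_2(t)$, where $\phi_1,\phi_2$ are cut-off functions with small support, equal to $1$ near $0$. Then $\operatorname{Res}_{a=0}\zeta(a,b;\phi)$ has at most a simple pole at $b=0$.

Discard the components of $X$ on which $\omega\equiv0$. Let $p:U\to W$ be a projective resolution of the cyclic cover defined by $\omega^{1/m}$, on which $\operatorname{div}(st)$ has normal crossings. Put $u=st\,\omega^{1/m}$. This is a meromorphic form of top degree on $U$.

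We identify left and right $\mathcal D$-modules by means of the coordinates. For a coordinate $y$, let $V_y^\alpha$ be the Kashiwara–Malgrange filtration, with $y\partial_y-\alpha$ nilpotent on the graded piece $\mathrm{gr}_y^\alpha$. A section $n$ of $V_y^{>0}$ satisfies an equation
$$b(y\partial_y)\,n=yR\,n.\tag{B}$$
Here the polynomial $b$ has positive roots, and the operator $R$ involves $\partial_y$ only through $y\partial_y$.

We use the following facts. The first three are from Saito's theory.

(S1) $\mathcal H^0p_+\omega_U$ underlies a polarizable Hodge module. Let $\mathcal M$ be the sum of its summands whose strict support is a component of $X$. With suitable numbering, $F_{-1}\mathcal M=0$ and $F_0\mathcal M=p_*\omega_U$. Moreover
$$p_*\omega_U\big(\operatorname{div}(s)_{\rm red}-\operatorname{div}(s)\big)\subseteq V_s^0\mathcal M .$$
See [Sa1, 5.3.1, 3.3.17] and [Sa2, 3.5], and compare [BS].

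(S2) For a mixed Hodge module, the maps
$$y:F_iV_y^\alpha\to F_iV_y^{\alpha+1}\ \ (\alpha>-1),\qquad\partial_y:F_i\mathrm{gr}_y^\alpha\to F_{i+1}\mathrm{gr}_y^{\alpha-1}\ \ (\alpha<0)$$
are bijective. The modules $\mathrm{gr}_y^0$, $\mathrm{gr}_y^{-1}$ and $\bigoplus_{-1<\alpha\le0}\mathrm{gr}_y^\alpha$ underlie mixed Hodge modules. The canonical map is strict, that is,
$$\partial_y(\mathrm{gr}_y^0)\cap F_{i+1}\mathrm{gr}_y^{-1}=\partial_y(F_i\mathrm{gr}_y^0).$$
See [Sa1, 3.2.1, 5.1.14] and [Sa2, §2, 3.27].

(S3) For a mixed Hodge module on a manifold of dimension $n$, the module $\mathrm{gr}^F$ is Cohen–Macaulay of dimension $n$ on the cotangent bundle [Sa1, 5.1.13].

(S4) If $u$ is holomorphic, multiplication by $\bar u$ followed by integration of currents defines a $\mathcal D_W$-linear map from $\mathcal M$ to distributions. It sends $v\in p_*\omega_U$ to $p_*(v\wedge\bar u)$. This is the direct image of sesquilinear pairings, see [Sb, §1.6].

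Proof of A.1.1: Let $k$ be the degree of $Q$. Lift $Q$ to an operator
$$\tilde Q=\partial_t^k+\sum_{i<k}Q_i\partial_t^i,$$
where the $Q_i$ involve no derivatives other than $\partial_2,\dots,\partial_N$. It commutes with $s$ and preserves $V_s^\bullet$.

(1) *If $v=s^ru$, $r\ge0$, lies in $F_0V_s^0\mathcal M$, then $\tilde Qv\in F_{k-1}V_s^0\mathcal M$.*

Near a point of $X-\{s=0\}$ write $v=w\,p^*dz$. Here $dz$ is a volume form on $X$ and $w$ is a holomorphic function on $U$. A vector field $\theta$ tangent to $X$ acts on $v$, up to sign and a multiple of $v$, by the Lie derivative $d(w\,p^*\iota_\theta dz)$. This is clear where $p$ is étale, and it holds everywhere by strict support. This form is holomorphic on $U$, so it lies in $F_0\mathcal M$.

Thus the ideal of the conormal bundle annihilates the class of $v$ in $\mathrm{gr}^F\mathcal M$. In particular $\tilde Qv\in F_{k-1}\mathcal M$ where $s\ne0$. By (S2), the coherent sheaf $F_kV_s^0/F_{k-1}V_s^0$ has no $s$-torsion. The assertion follows.

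(2) *We have $u\in F_0V_s^0\mathcal M$.*

Let $\mathfrak n$ be the maximal ideal at the origin. Logarithmic forms pull back to logarithmic forms. So outside $p^{-1}(0)$, the form $u$ is a section of $\omega_U(\operatorname{div}(s)_{\rm red}-\operatorname{div}(s))$. By (S1), $\mathfrak n^lu\subseteq F_0V_s^0$ for some $l$.

Take $r\ge0$ minimal with $v=s^ru\in F_0V_s^0$, and suppose that $r>0$. Then $v\notin sF_0V_s^0=F_0V_s^1$. So $v$ has a nonzero class in $\mathrm{gr}_0^F\mathrm{gr}_s^\alpha\mathcal M$ for some $0\le\alpha<1$.

This class is annihilated by $\mathfrak n^l$, because $\mathfrak n^lv\subseteq V_s^1$. It is annihilated by $Q$, by (1). It therefore generates a submodule of dimension $\le N-1$. But $\mathrm{gr}^F\mathrm{gr}_s^\alpha\mathcal M$ is Cohen–Macaulay of dimension $N$ by (S2) and (S3), a contradiction.

In particular $u$ is holomorphic on $U$, which proves a).

(3) *The class $[u]$ in $\mathcal N=\mathrm{gr}_s^0\mathcal M$ satisfies $t\partial_t[u]\in V_t^{>0}\mathcal N$.*

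By (1) and (2), $\tilde Q[u]\in F_{k-1}\mathcal N$. Suppose that $[u]\in V_t^\beta$ with $\beta\le0$, and let $u_\beta$ be its class in $\mathrm{gr}_t^\beta\mathcal N$. The terms $Q_i\partial_t^i[u]$ with $i<k$ lie in $V_t^{>\beta-k}$. Hence
$$\partial_t^ku_\beta\in F_{k-1}\mathrm{gr}_t^{\beta-k}\mathcal N .$$
If $\beta<0$, then (S2) gives $u_\beta\in F_{-1}=0$. So we can take $\beta=0$. Then (S2) gives $\partial_tu_0\in F_0\mathrm{gr}_t^{-1}\mathcal N$, and strictness forces $\partial_tu_0=0$. This is the assertion.

(4) *If a distribution $n$ satisfies (B), then $n_\lambda=|y|^{2\lambda-2}n$, defined for $\operatorname{Re}\lambda\gg0$, continues holomorphically to $\operatorname{Re}\lambda>-\varepsilon$.*

This is the usual Mellin argument. Equation (B) yields relations
$$b(-\lambda-i)\,y^in_\lambda=R_{i,\lambda}\,y^{i+1}n_\lambda\qquad(i\ge0),$$
where the operators $R_{i,\lambda}$ are polynomial in $\lambda$. Since $n$ has finite order locally, $y^in_\lambda$ is holomorphic on $\operatorname{Re}\lambda>-1$ for large $i$. Now descend on $i$.

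(5) By (3), $t\partial_t[u]$ satisfies an equation (B) in the variable $t$. Lift its operator to
$$R'=\big(b_1(t\partial_t)-tR_1\big)\,t\partial_t,$$
free of $s$ and $\partial_s$. Then $R'u\in V_s^{>0}\mathcal M$, so $R'u$ satisfies an equation (B) in the variable $s$.

Let $\Omega=p_*(u\wedge\bar u)$ and $\Omega_0=\operatorname{Res}_{a=0}|s|^{2a-2}\Omega$. By (S4) and (4), $|s|^{2a-2}R'\Omega$ is holomorphic at $a=0$. Since $R'$ commutes with $|s|^{2a-2}$, we get $R'\Omega_0=0$. Applying (4) to $t\partial_t\Omega_0$ shows that
$$|t|^{2b-2}\,t\partial_t\Omega_0=(\partial_tt-b)\big(|t|^{2b-2}\Omega_0\big)$$
is holomorphic at $b=0$.

Test this against $\phi$. The term with $\partial_tt$ is entire, because $\partial_t\phi$ vanishes near $t=0$. The other term is a nonzero constant times $b\operatorname{Res}_{a=0}\zeta(a,b;\phi)$. This proves b). ∎

## Appendix 2: Two examples

**A.2.1:** In dimension three, the generalized multiplicity of the Nash ideal can jump in a family satisfying (0)–(3).

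Proof: Let $\mathbb P^1\times\mathbb P^1$ degenerate to the Hirzebruch surface $\mathbb F_2$. Order the rulings so that the class $(p,q)$ has degree $q-p$ on the negative section. For $0<q<p$, its volume is $2pq$ on the general fibre and $(p+q)^2/2>2pq$ on $\mathbb F_2$.

Let $S_t$ be a smooth family of double covers branched in the class $(6,6)$. Then $K_{S_t}$ is the pull-back of $(1,1)$. Let $H$ be a large multiple of the pull-back of $(1,2)$. The cones $X_t$ over $(S_t,H)$ form a flat family of normal singularities. Blowing up the vertices resolves them simultaneously, together with their Gauss maps. So $G=0$, and (0)–(3) hold.

On this resolution, $\hat K$ is the pull-back of $K_{S_t}+3H$. The generalized multiplicity is therefore
$$\lim_{n\to\infty}\frac{3!}{n^3}\dim\frac{\Gamma(X_t-\{0\},n\hat K)}{\Gamma(\tilde X_t,n\hat K)}=3\int_{-\infty}^3\operatorname{vol}(K_{S_t}+\lambda H)\,d\lambda .$$
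The integrand is upper semicontinuous in $t$. For small negative $\lambda$ it is strictly larger at $t=0$. ∎

**A.2.2:** For normal surfaces, the constancy of either $\hat K^2$ or the multiplicity does not imply the constancy of the other.

Proof: The family $xy=z^3+tz^2$ has constant multiplicity, while $-\hat K^2$ drops from $3$ to $2$.

For the other direction, take line bundles $L_t$ of degree $3$ on a curve of genus $2$, with $L_0=K+p$ and with $L_t$ free of base points for $t\ne0$. The rings $\bigoplus_kH^0(kL_t)$ form a flat family of normal surface singularities, resolved by the total spaces of $L_t^{-1}$. The multiplicity is $3$ for $t\ne0$. It is $4$ for $t=0$, because $p$ is a simple base point.

Let $y$ be the fibre coordinate, and let $w_t\not\equiv0$ be the Wronskian of the pencil $|L_t|$. Two functions of degree one have Jacobian $yw_t$. Functions $y\varphi$ and $y^2\psi$ have Jacobian $y^2(\varphi\psi'-2\varphi'\psi)$. At any given point the bracket can be made nonzero, because $2L_t$ is very ample and base points of $L_t$ are simple. All other Jacobians are divisible by $y^2$.

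So the Gauss map is resolved by blowing up $(y,w_t)$. This blow-up has a one-dimensional fibre over the origin. By Theorem 1, $\hat K^2$ is constant. ∎
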